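\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
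\numberwithin{equation}{section}

\begin{document}

\title{\Large Quadrics of Rank Three, Petri Divisors, Product of Thetanullwerte and the Klein Formula in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matone and Volpato proved that the discriminant of the quadric through a canonical curve of genus $4$, normalized by the Mumford form, is proportional to the square root of the product $\chi$ of the even Thetanullwerte. We extend this formula to every genus $g\ge4$, with the exact constant. The discriminant is replaced by the Chow form of the variety of quadrics of rank at most three, and we find the complete factorization of the resulting Teichm\"uller modular form. It has $\lfloor (g-1)/2\rfloor$ prime factors, of multiplicities $1,4,16,\ldots$, and the simple one is $\chi^{1/2}$. In particular, we determine the multiplicities in the Petri divisor, which were the subject of a conjecture of Farkas and Rim\'anyi. We also prove that the Gieseker--Petri divisor of base point free pencils of any given degree is irreducible, and we compute its class on the moduli space of irreducible stable curves.
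\end{abstract}

\section{Introduction}

We begin with an account of the results, and then fix the notation and list the standard facts to be used.

Let $C$ be a marked Riemann surface of genus $g\ge4$, with normalized differentials $\omega_1,\ldots,\omega_g$ and period matrix $\tau$. Set
$$M_2:=\binom{g+1}{2}\ ,\qquad N_2:=3g-3\ ,\qquad K_2:=M_2-N_2=\binom{g-2}{2}\ ,$$
$$\chi(\tau):=\prod_{\delta\ \mathrm{even}}\theta[\delta](0,\tau)\ .$$
Matone and Volpato \cite{MV} used the Mumford form to define vector-valued Teichm\"uller modular forms $[i_1,\ldots,i_{K_2}|\tau]$, which are Pl\"ucker coordinates of the space of quadrics through the canonical curve. For $g=4$ they are the coefficients of a single quadric, and are proportional to the derivatives of the Schottky--Igusa form. The main result of that paper \cite[Theorem 3.4]{MV} is the following version of Klein's formula for the discriminant $\Delta_4$ of this quadric:
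\begin{equation}\label{four}
\Delta_4=\mathrm{const}\cdot\chi^{1/2}\ .
\end{equation}
The constants in Klein's formulas for $g=3,4$ were calculated by Ichikawa \cite{IchK}, and another derivation of \eqref{four} is in \cite{GK}. For the question of extending Klein's formulas to higher genus see \cite{LRZ}.

The quadrics of rank at most three have codimension exactly $K_2$. Their Chow form can therefore be evaluated on $[i_1,\ldots,i_{K_2}|\tau]$. This gives a scalar Teichm\"uller modular form $\Delta_g$, which is the discriminant when $g=4$. We shall prove (Theorem \ref{main}) that for every $g\ge4$
\begin{equation}\label{klein}
\Delta_g=2^{-2^{g-2}(2^g-1)}\,\chi^{1/2}\prod_{j=1}^{\lfloor (g-3)/2\rfloor}P_{g,j}^{\,4^j}\ .
\end{equation}
Here the $P_{g,j}$ are primitive integral forms of explicit weights, and the divisors of $\chi^{1/2},P_{g,1},P_{g,2},\ldots$ on $\M_g$ are reduced, irreducible and distinct. The general curve in the divisor $D_{g,j}$ of $P_{g,j}$ has a base point free pencil of degree $k=g-1-j$ whose Petri map is not injective.

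The divisor of $\Delta_g$ was introduced by Farkas and Rim\'anyi \cite{FR}. They computed its class, conjectured the multiplicities of its parts, and pointed out that the classes of these parts are unknown except for extreme values of $k$. The known classes are those with $k=g-1$ \cite{Te} and those with Brill--Noether number $\rho=2k-2-g$ equal to $-1$, $0$ or $1$ \cite{HM,EH,Fa2}. The existence of a divisorial component for each $k$ is also known \cite{Fa1,CT}. Irreducibility was proved for $k=g-1$ by Teixidor \cite{Te}, and her theorem starts our induction. It is classical for $\rho=-1$, and for $\rho=0$ it is a statement on the Maroni divisor, see \cite{DP}.

Section 2 determines the multiplicities, Section 3 proves irreducibility, and Section 4 computes the weights. In Section 5 we fix the constant and extend the relation with the Schottky--Igusa form.

We work on moduli stacks, over $\CC$ unless otherwise stated. We denote by $\Mt_g$ the stack of irreducible stable curves and by $\delta_0$ its boundary. Let $\lambda$ and $\lambda_2$ be the determinants of the bundles with fibres $H^0(K_C)$ and $H^0(K_C^2)$. A Teichm\"uller modular form of weight $w$ is a section of $\lambda^w$ on $\M_g$. We regard it as a function of the marked curve by means of the frame $\nu_1\wedge\cdots\wedge\nu_g$, where $\nu_a:=2\pi i\,\omega_a$. We use the following facts.

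\begin{itemize}
\item[(F1)] For $g\ge3$ the Picard group of $\M_{g,n}$ is free on $\lambda$ and the cotangent classes $\psi_1,\ldots,\psi_n$ \cite{AC}. Moreover, by the Satake compactification, $\M_g$ is covered by complete curves on which $\lambda$ has positive degree, and its regular functions are constant. Hence a nonzero effective divisor on $\M_g$ is the divisor of a form of positive weight, unique up to a scalar.
\item[(F2)] The stack $\M_g$ is smooth over $\ZZ$ with geometrically irreducible fibres \cite{DM}. The Mumford isomorphism $\lambda_2\cong\lambda^{13}(-\delta_0)$ on $\Mt_g$ is defined over $\ZZ$ \cite{Mu}, which fixes it up to sign. An integral form is called \emph{primitive} if it is nonzero modulo every prime.
\item[(F3)] On $\M_g$ the form $\chi$ has a square root, of weight $2^{g-3}(2^g+1)$ \cite{Ts}. For $g\ge4$ the form $2^{-2^{g-2}(2^g-1)}\chi^{1/2}$ is integral and primitive \cite{Ich,IchK}.
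\end{itemize}

\section{The resultant of the vector-valued forms and quadrics of rank three}

The variety $X\subset\PP(\Sym^2\CC^g)$ of quadratic forms of rank at most three has dimension $N_2-1$ and degree \cite{HT}
$$d_g=\frac{2^{g-3}}{g-1}\binom{2g-4}{g-2}\ .$$
Take the monomials as a basis of $\Sym^2\CC^g$. The $N_2\times M_2$ matrices whose kernel meets $X$ form an irreducible hypersurface. Let $\Res$ be its equation, with coprime integer coefficients. It is $\mathrm{SL}_g$-invariant and is a polynomial of degree $d_g$ in the maximal minors, namely the Chow form of $X$ \cite[Chapter 3]{GKZ}.

\begin{definition}\label{def}
Let $\mm$ be the matrix of the multiplication map $\Sym^2H^0(K_C)\to H^0(K_C^2)$, taken with respect to the monomials $\nu_a\nu_b$ and to a basis of $H^0(K_C^2)$ whose wedge product corresponds to $(\nu_1\wedge\cdots\wedge\nu_g)^{13}$ under the Mumford isomorphism. We set $\Delta_g:=\Res(\mm)$.
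\end{definition}

Up to signs and a common constant, the maximal minors of $\mm$ are the $[i_1,\ldots,i_{K_2}|\tau]$. By homogeneity $\Delta_g$ is a section of $\lambda_2^{d_g}\otimes\lambda^{-2N_2d_g/g}$. It is therefore an integral form of weight $d_g(7g+6)/g$, in agreement with \cite{FR}.

A \emph{triple} on a curve of $\Mt_g$ consists of three linearly independent sections of the dualizing sheaf such that
$$\eta_1\eta_3=\eta_2^2\ .$$
The stack $\Z_g$ of curves with a triple is given by $3g-3$ equations in a smooth stack of dimension $6g-3$, so its components have dimension at least $3g$. The connected four-dimensional group $G\subset \mathrm{GL}_3$ preserving the conic acts on it. An irreducible curve admits no quadratic relation of rank one or two. Hence $\Z_g/G$ parametrizes curves with a point of $X\cap\PP(\ker\mm)$, and it is proper over $\Mt_g$.

We write a triple as $(\eta,x\eta,x^2\eta)$. The group $G$ acts on the rational function $x$ by M\"obius transformations and multiplies $\eta\,dx$ by constants. If no node is a base point of the triple, then $x$ is a morphism to $\PP^1$ and
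\begin{equation}\label{div}
(\eta)=2A+F\ ,\qquad \deg A=k=g-1-j\ ,\qquad\deg F=2j\ ,
\end{equation}
where $A$ is the polar divisor of $x$ and $F$ is the base divisor. We call $j$ the \emph{type} of the triple. Using $G$, we always take $A$ to be reduced and disjoint from $F$ and from the other points under consideration.

Given a family of curves over $B$ and a tangent vector to $B$, a dot denotes the derivative at a fixed value of a local fibre coordinate $z$. The derivative of a function $u$ at fixed $x$,
$$\nabla u:=\dot u-\dot x\,\frac{du}{dx}\ ,$$
does not depend on $z$, and is a rational function on the fibre. The next two lemmas are forms of arguments of Arbarello and Cornalba, see \cite[Chapter XXI]{ACG}.

\begin{lemma}\label{moduli}
Consider a family of smooth curves of genus $g\ge4$, with at least $3g-4$ moduli, over an irreducible base $B$. Let $x$ be a rational function on it which is nonconstant, of degree $k\le g-1$, on the general fibre.
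\begin{itemize}
\item[\rm(i)] One has $2k\ge g+1$, and the monodromy group of $x$ is $S_k$.
\item[\rm(ii)] Let $u$ be another rational function. Suppose that, for general $b\in B$, the derivatives $\nabla u$ along $T_bB$ span a space of dimension less than $3g-4$. Then $u\in\CC(x)$ on the general fibre.
\end{itemize}
\end{lemma}

\begin{proof}
If $x$ has $\beta$ distinct branch points, then $3g-4\le\beta-3$. The total ramification is $2g-2+2k\le4g-4$. Hence $2k\ge g+1$, and some branch point is simple. Suppose that $x$ factors through an intermediate curve. This curve cannot be rational, by the bound just proved. It cannot have positive genus, because covers of degree at least two of such curves have at most $2g-2$ moduli. So the monodromy group is primitive and contains a transposition, and is therefore $S_k$.

If $u\notin\CC(x)$, it follows that $(x,u)$ maps the fibre birationally onto a plane curve $\Phi_b=0$. This curve determines the fibre, so $b\mapsto[\Phi_b]$ has generic rank at least $3g-4$. On the other hand $\dot\Phi(x,u)+\Phi_u(x,u)\nabla u=0$. Thus a tangent vector with $\nabla u=0$ is in the kernel of the differential of this map, a contradiction.
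\end{proof}

A triple on a nodal curve $C/(p\sim q)$ consists of sections of $K_C(p+q)$. Either all its residues vanish, and it is a triple on $C$, or the node is not a base point, and then $x(p)=x(q)$.

\begin{lemma}\label{conormal}
In a family of triples of constant type on smooth curves, the nonzero differential $\eta\,dx\in H^0(K_C^2)$ annihilates the image of the Kodaira--Spencer map. For triples on curves $C/(p\sim q)$ whose residues do not all vanish, the same holds for $\eta\,dx\in H^0(K_C^2(p+q))=T^*\M_{g-1,2}$.
\end{lemma}

\begin{proof}
The Kodaira--Spencer class is represented by the vector fields $\dot x\,\partial/\partial x$ on punctured discs around the ramification points of $x$. In the second case we add discs around $p$ and $q$, with $z=0$ along these sections. The pairing with $\eta\,dx$ is $\sum\res(\dot x\,\eta)$. In the first case each term is zero. In the second case the terms at $p$ and $q$ cancel, since $\dot x(p)=\dot x(q)$.
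\end{proof}

By a deformation of $(C,x,\eta)$ we mean one in which $x$ remains a morphism to $\PP^1$ and $\eta,x\eta,x^2\eta$ remain regular.

\begin{proposition}\label{generic}
Let $D\subset\M_g$ be irreducible of dimension at least $3g-4$, and suppose that $\Delta_g$ vanishes on $D$. Then $D$ is a divisor, and a general $C\in D$ carries a single triple up to $G$. Its base divisor $F$ is reduced, and the first order deformations of $(C,x,\eta)$ form a space of dimension $3g$.
\end{proposition}

\begin{proof}
Take a component of the preimage of $D$ in $\Z_g$ which dominates $D$. Let $B$ be smooth, irreducible and \'etale over a sufficiently small dense open subset of it, so that $\dim B\ge\dim D+4\ge3g$. If $F$ is generically reduced, put $E=0$. Otherwise put $E=p$, where $p$ is a multiple point of $F$ varying in a section over $B$. Then $T_bB$ injects into the space $\mathbb T$ of first order deformations of $(C,x,\eta)$ with $\dot\eta|_E=0$. Let us compute $\dim\mathbb T$.

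Let $R$ be the ramification divisor of $x$ and put $y=\eta/dx$. A first order deformation of $(C,x)$ is given by germs $\xi_r=\dot x$ at the points of $R$, taken modulo $dx/dz$. These depend on $\deg R=2g-2+2k$ parameters. Near $r$, the derivative of $\eta$ at fixed $x$ is $\dot\eta-d(\xi_ry)$. So a compatible deformation of $\eta$ is a meromorphic section of $K_C(-2A-E)$ with principal parts $-d(\xi_ry)$. By Serre duality it exists if and only if
$$\sum_r\res_r(\xi_r\,y\,du)=0\qquad\text{for all }u\in H^0(\OO(2A+E))\ .$$
The condition attached to $u$ is vacuous exactly when $y\,du$ is holomorphic along $R$; at the other points it is holomorphic in any case. Let $H$ be the space of such $u$. By Riemann--Roch,
\begin{align}
\dim\mathbb T&=\deg R-h^0(2A+E)+\dim H+h^0(K_C-2A-E)\notag\\
&=3g-3-\deg E+\dim H\ .\label{dimT}
\end{align}
We may assume that the spaces $H$ form a vector bundle on $B$. For a local section $u$, the differential
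$$\eta\,\nabla u=\eta\,\dot u-\dot x\,y\,du$$
is holomorphic (at the points of $A$ take $z=1/x$). Since $g<3g-4$, Lemma \ref{moduli} gives $u\in\CC(x)$. As $k\ge2$, the bound on the poles then forces $u\in\langle1,x,x^2\rangle$. Thus $\dim H=3$. Comparing \eqref{dimT} with $\dim B\ge3g$, we get $E=0$, $\dim\mathbb T=3g$ and $\dim D=3g-4$.

Finally, let $(x,\eta)$ and $(x',\eta')$ be two families of triples over a base \'etale over $D$. By Lemma \ref{conormal} both $\eta\,dx$ and $\eta'dx'$ span the conormal line of $D$, so we may assume that they are equal. Then
\begin{equation}\label{two}
\eta'\,\nabla x'=\eta'\dot x'-\eta\,\dot x
\end{equation}
is holomorphic. Lemma \ref{moduli} gives $x'\in\CC(x)$, and by symmetry $\CC(x')=\CC(x)$. Hence the two triples are in the same $G$-orbit.
\end{proof}

In particular $\Delta_g\neq0$. We call an irreducible component $D$ of its zero locus in $\M_g$ a \emph{Petri divisor}. It has a type $j$, and $0\le2j\le g-3$ by Lemma \ref{moduli}. Let $\Z(D)\subset\Z_g$ be the closure of the set of triples on general curves of $D$. It is irreducible of dimension $3g$, and it maps onto the closure $\overline D\subset\Mt_g$.

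\begin{proposition}\label{mult}
The order of $\Delta_g$ along a Petri divisor of type $j$ is $4^j$.
\end{proposition}

\begin{proof}
The variety of pairs formed by a point of $X$ and a matrix annihilating it is smooth at points of rank three, and maps properly and birationally onto $\Res=0$. Pull it back by $\mm$. Since refined pull-back commutes with proper push-forward \cite[Chapter 6]{Fu}, the divisor of $\Delta_g$ is the direct image of the cycle of $\Z_g/G$ near a general point of $D$. By Proposition \ref{generic}, the map $\Z(D)/G\to\overline D$ is birational. So the order in question is the multiplicity of $\Z_g$ along $\Z(D)$.

We work near a general point of $\Z(D)$, in the smooth space of curves with three arbitrary differentials. There $\eta_1$ has simple zeros $a_1,\ldots,a_{2j}$ near $F$. Put $c_i=\eta_2(a_i)$, in local trivializations. The evaluations at the $a_i$ are independent on $H^0(K_C^2)$, and $\eta_2^2-\eta_1\eta_3$ has value $c_i^2$ at $a_i$. Completing these evaluations to a basis, we write the equations of $\Z_g$ as
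$$c_1^2=\cdots=c_{2j}^2=h_1=\cdots=h_{3g-3-2j}=0\ .$$
On the subscheme $c_i=h_l=0$ the quotient $\eta_2/\eta_1$ is regular near $F$. Its tangent vectors are therefore deformations of $(C,x,\eta)$, and they form a space of dimension at most $3g$. Hence the $3g-3$ functions $c_i,h_l$ are part of a coordinate system, and the multiplicity is $2^{2j}$.
\end{proof}

\section{Irreducibility of the Petri divisors from nodal curves}

We now show that there is only one Petri divisor of each type. The main step is to force a point of $F$ into a node. For this we use the following lemma, suggested by Keel's proof that the relative dualizing sheaf is not semiample in characteristic zero \cite{Ke}. Its proof ends with the known fact that there is no holomorphic family of projective structures on $\M_h$, for which we follow \cite{BCFP}.

\begin{lemma}\label{fixed}
Let $h\ge3$ and let $\mathcal C_h$ be the universal curve. Every nonzero effective divisor $\F\subset\mathcal C_h\times_{\M_h}\mathcal C_h$ meets the diagonal $\dg$.
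\end{lemma}

\begin{proof}
Suppose not. Adding its transpose, we may assume that $\F$ is symmetric. By (F1) its class is $a\lambda+\alpha\,c_1(K\boxtimes K)+\beta\,\dg$. The restriction to $\dg\cong\M_{h,1}$ is $a\lambda+(2\alpha-\beta)\psi$, so $a=0$ and $\beta=2\alpha$. Since $\F$ contains no fibre $C\times C$, we have $\alpha>0$.

Thus $\F$ is the divisor of a section $s$ of $(K\boxtimes K(2\dg))^{\alpha}$. This bundle is canonically trivial on $\dg$, and we normalize by $s|_\dg=1$. Then $s$ is symmetric. Near $\dg$ it has a root
$$s^{1/\alpha}=\big((z-z')^{-2}+\text{holomorphic}\big)\,dz\,dz'\ ,$$
which depends holomorphically on the curve. Put $Y=\im\tau$ and let $E(z,z')$ be the prime form. The Schiffer kernel
$$\Omega=d_zd_{z'}\log E(z,z')-\pi\sum_{a,b}(Y^{-1})_{ab}\,\omega_a(z)\omega_b(z')$$
has the same singularity and does not depend on the marking \cite{Fay}. Hence $\vartheta=(s^{1/\alpha}-\Omega)|_\dg\in H^0(K_C^2)$ is a smooth $(1,0)$-form on $\M_h$. By Rauch's formula, $\omega_a\omega_b$ is a constant multiple of $d\tau_{ab}$. So $\bar\partial\vartheta$ is a nonzero multiple of the Siegel form $\mathrm{tr}(Y^{-1}d\tau\wedge Y^{-1}d\bar\tau)$. On a complete curve in $\M_h$ this contradicts Stokes' theorem.
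\end{proof}

From now on $h=g-1$.

\begin{lemma}\label{residues}
Let $p,q$ be general points of a curve $C$ of genus $h$.
\begin{itemize}
\item[\rm(i)] If $h\ge3$ and $C$ is general, there is no triple on $C/(p\sim q)$.
\item[\rm(ii)] If $h\ge4$ and $C$ is general in an irreducible divisor $D'\subset\M_h$, every triple on $C/(p\sim q)$ with $\deg x\le h-1$ has zero residues.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), nonzero residues are excluded by Lemma \ref{conormal}. Zero residues are excluded by Proposition \ref{generic}, or for $h=3$ because a smooth plane quartic lies on no conic.

If (ii) fails, we obtain families of triples $(x,\eta)$ and $(x',\eta')$ with nonzero residues, attached to two independent general pairs $(p,q)$ and $(p',q')$ on the same curve $C$. By Lemma \ref{conormal} both $\eta\,dx$ and $\eta'dx'$ are conormal to $D'$, so we may take them equal. Then \eqref{two} lies in $H^0(K_C(p+q+p'+q'))$, which has dimension $h+3<3h-4$. As before, the two triples are in the same $G$-orbit. This is absurd, because they have different poles.
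\end{proof}

Let $h\ge4$ and let $D'\subset\M_h$ be a Petri divisor. Take a triple on a general $C\in D'$ and glue two distinct points $p,q$ of $C$. Let $V(D')\subset\Z_g$ be the closure of the set of triples so obtained, and let $\Sigma(D')$ be the closure of those with $x(p)=x(q)$. We have
$$\dim V(D')=3g-1\ ,\qquad\dim\Sigma(D')=3g-2\ .$$
Both are irreducible, the second because the monodromy of $x$ is doubly transitive.

Let us describe $\Z_g$ near such a triple $\zeta_0$, assuming $p\notin F$. Near the node the universal curve is $zw=t$, with $w$ a coordinate at $p$ and $z$ a coordinate at $q$. At $\zeta_0$ the differential $\eta_1$ is holomorphic and nonzero at $p$. By the implicit function theorem,
$$\eta_1=\text{unit}\cdot(w-\varphi(z))\,\frac{dz}{z}\ ,$$
where $\varphi$ depends holomorphically on $\zeta\in\Z_g$. At $\zeta_0$ it vanishes at $z=0$, to order one if $q\notin F$ and to order two otherwise. So the zero scheme of $\eta_1$ near the node is
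\begin{equation}\label{zeros}
z\varphi(z)=t\ ,
\end{equation}
and it is finite and flat of degree two or three. We say that the node is \emph{polar} at $\zeta$ if $\eta_2$ does not vanish on this scheme. This is an open condition, and it holds at $\zeta_0$ if $x(p)\neq x(q)$.

On a nearby smooth curve, a pole of $x$ takes up two zeros of $\eta_1$, by \eqref{div}. Hence $x$ has one pole near each point of $A$, one pole near the node if the node is polar, and no others. The same count applies when several pairs of points are glued:
\begin{equation}\label{degree}
\deg x_\zeta=\deg x_{\zeta_0}+\#\{\text{nodes which are polar at }\zeta\}\ .
\end{equation}

\begin{lemma}\label{local}
Let $D'$ have type $i$, and let $\zeta_0$ be as above.
\begin{itemize}
\item[\rm(i)] Suppose that $\zeta_0\in\Z(D)$, with $D\subset\M_g$ of type $j$. Then either $j=i$ and $V(D')\subset\Z(D)$, or $j=i+1$ and $x(p)=x(q)$.
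\item[\rm(ii)] If $q\notin F$ and $x(p)\ne x(q)$, every component of $\Z_g$ through $\zeta_0$ is of the form $\Z(D)$, with $D$ of type $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y\subset\Z_g$ be an irreducible analytic germ at $\zeta_0$, of dimension at least $3g$, at whose general point the node is polar. There $\eta_2$ is a nonzero element of square zero on \eqref{zeros}, so this equation has a multiple root $a$:
$$t=a\varphi(a)\ ,\qquad\varphi(a)+a\varphi'(a)=0\ .$$
The germ of the solutions $(\zeta,a)$ is finite and surjective over $Y$. Its subset $a=0$ has dimension at least $\dim Y-1$, and on it $t=\varphi(0)=0$. So on this subset the curve is nodal, and $\eta_1$ is holomorphic and nonzero at $p$. Then $\eta_3=\eta_2^2/\eta_1$ has even order at $p$, and all residues vanish. The subset therefore lies in $V(D')$. It follows that $\dim Y=3g$ and that $Y$ contains an open piece of $V(D')$.

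For (i), take for $Y$ a branch of $\Z(D)$. If the node is generically polar, then $V(D')\subset\Z(D)$, and $j=i$ by \eqref{degree}. Otherwise $x(p)=x(q)$, and \eqref{degree} gives $j=i+1$.

In (ii) the node is polar on a neighbourhood of $\zeta_0$. Moreover $t=-a^2\varphi'(a)$ with $\varphi'(a)\ne0$, so $t=0$ implies $a=0$. Thus near $\zeta_0$ the locus $t=0$ of $\Z_g$ is contained in $V(D')$. Hence every component through $\zeta_0$ has dimension $3g$ and has smooth general curve, and the fibre of $\Z_g\to\Mt_g$ through $\zeta_0$ is locally a $G$-orbit. The image of such a component is therefore a divisor, which has type $i$ by \eqref{degree}.
\end{proof}

\begin{theorem}\label{irred}
For $g\ge4$ and $0\le2j\le g-3$ there is exactly one Petri divisor $D_{g,j}$ of type $j$. The divisor $D_{g,0}$ is the zero locus of $\chi$. For $j\ge1$ one has $\Sigma(D_{g-1,j-1})\subset\Z(D_{g,j})$.
\end{theorem}

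\begin{proof}
The locus $\chi=0$ of curves with an effective even theta characteristic is an irreducible divisor \cite{Te}. Two sections $s_0,s_1$ give the triple $(s_0^2,s_0s_1,s_1^2)$. Its base divisor is even, hence generically zero by Proposition \ref{generic}. Conversely, on a Petri divisor of type $0$, the bundle $\OO(A)$ is a theta characteristic, and $h^0(A)=2$ by uniqueness of the triple. This settles $j=0$, and in particular $g=4$. We now assume $j\ge1$ and use induction on $g$.

If $2j<g-3$, existence follows from Lemma \ref{local}(ii) applied to $D_{h,j}$. If $2j=g-3$, the curves of gonality $(g+1)/2$ form a divisor, on which $h^0(K_C-2A)=h^0(2A)-2\ge1$. It is a Petri divisor of type $j$. Now let $D$ be any Petri divisor of type $j$.

\medskip
\noindent\emph{Step 1. $\Z(D)$ contains $V(D_{h,j})$ or $\Sigma(D_{h,j-1})$.}

The class of $\overline D$ is $w\lambda-b\delta_0$ with $w>0$. Its pull-back to $\M_{h,2}$ under gluing is $w\lambda+b(\psi_1+\psi_2)\neq0$. So the preimage of $\overline D$ is a nonempty divisor. Let $\Gamma$ be one of its components. Over each point of $\Gamma$ there is a triple of $\Z(D)$. If its residues do not all vanish, then $\deg F\ge2j>0$ by semicontinuity, and so $\deg x\le h-1$.

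Suppose first that $\Gamma$ is the preimage of a divisor $D'\subset\M_h$. By Lemma \ref{residues}(ii), the residues vanish over its general point. So $D'$ is a Petri divisor, and Lemma \ref{local}(i) gives $D'=D_{h,j}$ and $V(D')\subset\Z(D)$.

Otherwise, after exchanging $p$ and $q$ if necessary, $\Gamma$ is generically finite over the space $\M_{h,1}$ of pairs $(C,p)$. Choose a family of triples of $\Z(D)$ over a generically finite cover of $\Gamma$. A general curve of genus $h$ has no triple, so generically $F$ is nonempty and does not contain $p$. The closure $\F$ of the set of the $(C,p,r)$ with $r\in F$, taken over a small open subset, is thus a nonzero divisor different from $\dg$. By Lemma \ref{fixed}, $\F\cap\dg$ is a nonempty divisor in $\M_{h,1}$.

A point $(C,p)$ of $\F\cap\dg$ is a limit of data $(C_n,p_n,q_n,\zeta_n,r_n)$ with $p_n,r_n\to p$. By properness, after passing to a subsequence and acting by $G$, we have $q_n\to q$, and $\zeta_n$ tends to three independent sections of $K_C(p+q)$. These vanish at $p$, so they lie in $H^0(K_C(q))=H^0(K_C)$. Hence $\Delta_h(C)=0$. It follows that $\F\cap\dg$ contains the preimage of some $D_{h,i}$, and we may take $C$ general in $D_{h,i}$ and $p$ general in $C$.

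We claim that $q\ne p$. If $q=p$, the limit of $\eta_1$ has exactly a double zero at $p$ as a section of $K_C(2p)$. So on $C_n$ it has two zeros near $p$, one of which is the base point $r_n$. By \eqref{div}, $x_n$ has no pole there, and hence converges uniformly to $x$ near $p$. Now $x_n(p_n)=x_n(q_n)$ gives $dx(p)=0$, which is false for general $p$.

Lemma \ref{local}(i) now applies to the limit. If $i=j$ we are done. If $i=j-1$, then $\Z(D)\cap\Sigma(D_{h,j-1})$ contains a $G$-orbit over each general pair $(C,p)$ with $C\in D_{h,j-1}$. It therefore has dimension $3g-2$, and is all of $\Sigma(D_{h,j-1})$.

\medskip
\noindent\emph{Step 2. If $\Z(D)$ contains $V(D_{h,j})$, it contains $\Sigma(D_{h,j-1})$.}

Here $h\ge5$, and $\Z(D_{h,j})\supset\Sigma(D_{h-1,j-1})$ by induction. So $\Z(D)$ contains the triple $\zeta_0$ obtained from a general curve of $D_{h-1,j-1}$ by gluing a general pair $p_1,q_1$, and a pair $p_2,q_2$ which is general subject to $x(p_2)=x(q_2)$. We have $\deg x_{\zeta_0}=g-2-j$, and the first node is polar. By \eqref{degree}, the second node is nowhere polar on the germ of $\Z(D)$.

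Let $S$ be the subgerm on which the second node persists and the residue of $\eta_1$ at it vanishes. Then $\dim S\ge3g-2=3h+1$. On $S$ the function $x$ is regular at the second node, so all three residues vanish there and $x(p_2)=x(q_2)$. Normalizing this node and recording $p_2$ embeds $S$ into the product of a disc with the germ of $\Z_h$ at a general point of $V(D_{h-1,j-1})$. By Lemma \ref{local}(ii), the latter germ is supported on $\Z(D_{h,j-1})$, which has dimension $3h$. Hence $S$ contains an open piece of $\Sigma(D_{h,j-1})$.

\medskip
\noindent\emph{Step 3. Only one $\Z(D)$ of type $j$ contains $\Sigma(D_{h,j-1})$.}

Let $\zeta_0$ be a general point of $\Sigma(D_{h,j-1})$. Let $\Z'\subset\Z_g$ be the analytic germ at $\zeta_0$ on which $\eta_2$ vanishes on the zero scheme of $\eta_1$ near $F$ and near the node. By \eqref{degree}, $\Z'$ contains the germ of every $\Z(D)$ of type $j$. A tangent vector to $\Z'$ is a first order deformation in which $x$ remains a morphism. Impose the two linear conditions that the node persists and that the residue of $\eta$ stays zero. What remains is a deformation of $(C,x,\eta,p,q)$ preserving $x(p)=x(q)$. These form a space of dimension $3h+1$, by Proposition \ref{generic} and because $dx(q)\ne0$. So the tangent space of $\Z'$ has dimension at most $3g$, and $\Z'$ contains at most one irreducible germ of dimension $3g$.
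\end{proof}

\section{Weights of the Petri divisors from the universal Jacobian}

For $0\le2j\le g-3$ define
\begin{align}
b_{g,j}&:=\frac{4^{g-3-2j}}{j+1}\binom{g-3}{2j}\binom{2j}{j}\ ,\label{b}\\
w_{g,j}&:=8b_{g,j}+\sum_{n=2j}^{g-3}(-2)^{n-2j}4^{g-3-n}\tbinom{g-3}{n}\Big[\tbinom nj-2\tbinom n{j-1}+\tbinom n{j-2}\Big]\ .\label{w}
\end{align}
In particular $w_{g,0}=2^{g-3}(2^g+1)$.

We first record a way to integrate over the Jacobian, based on the weight argument of \cite{DeM}. Let $\pi$ be the universal curve over $\M_{g,1}$, with section $\sigma$ and relative canonical class $K$. Let $\pp:\mathcal J\to\M_{g,1}$ be its Jacobian, and let $\mathcal P$ be the Poincar\'e bundle trivialized along $\sigma$. Put
$$\gamma=c_1(\mathcal P)\ ,\quad\kappa_{a,b}=\pi_*(\gamma^aK^b)\ ,\quad\theta=-\tfrac12\kappa_{2,0}\ ,\quad\kappa=\kappa_{0,2}=12\lambda\ .$$
Multiplication by $n$ on $\mathcal J$ has degree $n^{2g}$ and multiplies $\kappa_{a,b}$ by $n^a$. So a monomial in these classes has zero direct image unless $\sum a=2g$. Give $\kappa_{a,b}$ the \emph{order} $a+2b-2$; the classes of negative order vanish. Then only monomials of total order two contribute to the divisor part of a direct image. With $T$ an indeterminate, write $\langle\alpha\rangle=T^{-g}\,\pp_*(e^{T\theta}\alpha)$.

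\begin{lemma}\label{wick}
Modulo $\psi_\sigma$,
\begin{gather*}
\langle\kappa_{2,1}\rangle=-\frac{\kappa}{T}\ ,\qquad
\langle\kappa_{4,0}\rangle=\frac{3\kappa}{T^2}\ ,\qquad
\langle\kappa_{1,1}^2\rangle=\frac{\kappa}{T}\ ,\\
\langle\kappa_{1,1}\kappa_{3,0}\rangle=-\frac{3\kappa}{T^2}\ ,\qquad
\langle\kappa_{3,0}^2\rangle=\frac{15\kappa}{T^3}\ .
\end{gather*}
Let $q$ be a second section, disjoint from $\sigma$. Then $\varepsilon=q^*\gamma$ has order one, and modulo $\psi_\sigma$
$$\langle\varepsilon^2\rangle=-\frac{\psi_q}{T}\ ,\qquad\langle\varepsilon\kappa_{1,1}\rangle=\frac{\psi_q}{T}\ ,\qquad\langle\varepsilon\kappa_{3,0}\rangle=-\frac{3\psi_q}{T^2}\ .$$
\end{lemma}

\begin{proof}
Pass to a fibre power of the curve, with tautological sections $r_a$, and put $\gamma_a=r_a^*\gamma$. For integers $c_a$, translation by $\xi=\sum c_a(r_a-\sigma)$ pulls $\theta$ back to $\theta-\sum c_a\gamma_a-\frac12\pi_*\xi^2$. It leaves $\pp_*e^{T\theta}=T^g$ unchanged. The resulting identity is polynomial in the $c_a$, and after rescaling them it reads
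$$\Big\langle\exp\sum c_a\gamma_a\Big\rangle=\exp\frac{\sum_{a,b}c_ac_bG_{ab}}{2T}\ ,\qquad G_{ab}=\pi_*\big((r_a-\sigma)(r_b-\sigma)\big)\ .$$
So the bracket of a product of classes $\gamma_a$ is the sum, over all pairings of the factors, of the products of the $G_{ab}/T$. Apart from the powers of $T$, the first five brackets are the direct images of
\begin{gather*}
G_{11}K^{(1)}\ ,\quad3G_{11}^2\ ,\quad K^{(1)}G_{12}K^{(2)}\ ,\\
3K^{(1)}G_{12}G_{22}\ ,\quad9G_{11}G_{12}G_{22}+6G_{12}^3\ ,
\end{gather*}
where $K^{(a)}=r_a^*K$. The terms involving $\sigma$ give multiples of $\psi_\sigma$. We may therefore replace $G_{12}$ by the diagonal and $G_{aa}$ by $-K^{(a)}$, which gives the stated values. The last three come in the same way from $G_{qq}$, $G_{q1}K^{(1)}$ and $3G_{q1}G_{11}$.
\end{proof}

\begin{theorem}\label{class}
On $\Mt_g$ one has $[\overline D_{g,j}]=w_{g,j}\lambda-b_{g,j}\delta_0$.
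\end{theorem}

\begin{proof}
\emph{A degeneracy locus.} Put $k=g-1-j$, $\rho=2k-2-g$ and $\LL=\mathcal P(k\sigma)$. Represent $\V=R\pi_*\LL$ and $\W=R\pi_*\LL^2$ by complexes of vector bundles $\V_0\to\V_1$ and $\W_0\to\W_1$. Let $S$ be the tautological bundle on $\mathrm{Gr}(2,\V_0)$. The space of pencils of degree $k$ is the zero locus of $S\to\V_1$, and it is smooth of the expected dimension \cite[Chapter XXI]{ACG}. On it $\Sym^2S$ is a subbundle of $\W_0$. The map $\W_0/\Sym^2S\to\W_1$, whose ranks differ by $\rho$, fails to be onto exactly where $H^0(K_C\otimes L^{-2})\neq0$.

A section $f$ of $K_C\otimes L^{-2}$ gives the triple $f\cdot\Sym^2S$, whose base divisor contains twice that of the pencil. We now discard a subset of codimension two in $\M_g$ and apply Proposition \ref{generic}. The pencil is then base point free, the map has corank one, and the degeneracy locus maps bijectively onto the preimage of $D_{g,j}$. Its tangent vectors are the deformations along which $f$ extends, that is, the deformations of $(C,\sigma,x,\eta)$ modulo $G$. So it is smooth of the expected dimension $3g-3$. By Porteous' formula, $[D_{g,j}]$ is the direct image of
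\begin{equation}\label{porteous}
(-1)^{\rho+1}c_{\rho+1}(\W-\Sym^2S)\;c_{\rm top}(S^*\otimes\V_1)\ .
\end{equation}

Let $z_1,z_2$ be the Chern roots of $S^*$, and put $c(\V;z)=\sum c_n(\V)z^{\mathrm{rk}\,\V-n}$. The direct image of $\Phi(z_1,z_2)$ from the Grassmann bundle is the coefficient of $(z_1z_2)^{-1}$ in $-\frac12(z_1-z_2)^2\Phi/\big(c(\V_0;z_1)c(\V_0;z_2)\big)$. Introduce
$$y_a=1/z_a\ ,\quad s_n=y_1^n+y_2^n\ ,\quad T=s_1-4\ ,\quad U=(y_1-2)(y_2-2)\ .$$
Then $c(\Sym^2S)=(z_1z_2)^2U(T+U)$. Since $\V$ has rank $-j$, we can write
$$\frac{c(\W)}{c(\V;z_1)c(\V;z_2)}=(z_1z_2)^je^{\Lambda}\ ,$$
with $\Lambda$ of positive codimension. If $\Xi$ is the divisor part of $\pp_*e^\Lambda$, we obtain
\begin{equation}\label{coeff}
[D_{g,j}]=(-1)^{g}\,[y_1^{j+1}y_2^{j+1}]\ \frac{(y_1-y_2)^2}{2U(T+U)}\ \Xi\ .
\end{equation}
Here the square bracket extracts a coefficient, and the fraction is expanded in $1/y_1$ and $1/y_2$.

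\medskip
\noindent\emph{The coefficient of $\lambda$.} By (F1) we may work modulo $\psi_\sigma$. Then the Chern character of $R\pi_*\LL^n$ agrees in positive degree with $\pi_*\big(e^{n\gamma}K/(e^K-1)\big)$. Using $\log c=\mathrm{ch}_1-\mathrm{ch}_2+2\,\mathrm{ch}_3-\cdots$, we find, up to order two,
\begin{align*}
\Lambda={}&T\theta+\frac{s_1-2}{2}\kappa_{1,1}+\frac{s_2-8}{6}\kappa_{3,0}\\
&+\frac{1-s_1}{12}\kappa-\frac{s_2-4}{4}\kappa_{2,1}-\frac{s_3-16}{12}\kappa_{4,0}\ .
\end{align*}
Lemma \ref{wick} gives
\begin{align*}
\frac{\Xi}{T^g\kappa}={}&\frac{1-s_1}{12}+\frac{s_2-4}{4T}-\frac{s_3-16}{4T^2}\\
&+\frac{(s_1-2)^2}{8T}-\frac{(s_1-2)(s_2-8)}{4T^2}+\frac{5(s_2-8)^2}{24T^3}\ .
\end{align*}
Substituting $s_2-8=T^2+4T-2U$ and $s_3-16=T^3+6T^2+12T-3TU-12U$, we get
\begin{equation}\label{xi1}
\Xi=T^{g-3}(T+U)(10U-2T-T^2)\,\lambda\ .
\end{equation}

\medskip
\noindent\emph{The coefficient of $\delta_0$.} Over irreducible curves with at most one node we use the compactified Jacobian, which is flat and proper with integral fibres. It parametrizes line bundles on the curve, together with line bundles on the curve with a rational bridge inserted at the node which have degree one on the bridge \cite{EP}. The class \eqref{porteous} is still defined, and it is supported on the degeneracy locus. A point of this locus again gives a triple $f\cdot\Sym^2S$. By Lemma \ref{residues}(i) there is none over the general nodal curve. So the direct image of \eqref{porteous} is $[\overline D_{g,j}]=w\lambda-b\delta_0$. It does not change if $\LL$ is twisted by a line bundle from the base, because $\W-\Sym^2S$ has rank $\rho$.

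The number $b$ is the coefficient of $\psi_q$ in the pull-back to the space $\M_{h,2}$ of the $(C,p,q)$. Now let $\LL,\V,\W,\Lambda$ refer to the curve $C$ of genus $h$, with $\sigma=p$ and the same $k$. For $r=p,q$ let $L_r=r^*\LL$ and $K_r=r^*K_C$. The compactified Jacobian is normalized by $\PP(L_p\oplus L_q)$. Let $M$ be the tautological subbundle, and let $H_r$ be the divisor where $M\to L_r$ vanishes. The universal object is obtained by blowing up the curve along the two loci $\{r\}\times H_r$, twisting $\LL$ by minus the exceptional divisors, and gluing along the two sections, on both of which the bundle is now $M$.

If $I_r$ is the ideal of $\{r\}\times H_r$, the direct images of $\LL/I_r\LL$ and $\LL^2/I_r^2\LL^2$ have classes $L_r-M$ and $(L_r-M)(L_r+L_rK_r+M)$. The gluing subtracts $M$ and $M^2$, respectively. Thus $\V$ and $\W$ are to be replaced by
$$\V+M-L_p-L_q\ ,\qquad\W+M^2-\sum_{r=p,q}\big(L_r^2+L_rK_r(L_r-M)\big)\ .$$
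Modulo $\psi_p$ we have $c_1(L_p)=0$ and $c_1(L_q)=\varepsilon$. With $m=c_1(M)$, the class $e^\Lambda$ is therefore multiplied by
$$\Psi(m)=\frac{(1+\varepsilon y_1)(1+\varepsilon y_2)}{(1+my_1)(1+my_2)}\cdot\frac{(1+m)(1+2m)(1+\varepsilon+m+\psi_q)}{(1+2\varepsilon)(1+2\varepsilon+\psi_q)}\ .$$
Since $m(m-\varepsilon)=0$, the direct image of $\Psi$ from the $\PP^1$-bundle is
$$\frac{\Psi(0)-\Psi(\varepsilon)}{\varepsilon}=T+(U-T)\varepsilon+(2T-3U)\varepsilon^2+\psi_q+\cdots\ ,$$
up to order two, where $\psi_q$ has order two. By Lemma \ref{wick}, the product of $\varepsilon$ with the part of $\Lambda$ of order one has bracket $\psi_q(U-T)/T^2$. So the coefficient of $\psi_q$ in $\Xi$ is
\begin{equation}\label{xi2}
T^{g-1}\Big(\frac{(U-T)^2}{T^2}-\frac{2T-3U}{T}+1\Big)=T^{g-3}(T+U)\,U\ .
\end{equation}

It remains to insert \eqref{xi1} and \eqref{xi2} in \eqref{coeff}. With $y_1=-u$ and $y_2=-v$,
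$$\frac{10U-2T-T^2}{U}=8-\frac{v}{u+2}-\frac{u}{v+2}\ .$$
Setting $Q=(u-v)^2(u+v+4)^{g-3}$, we find
$$b=-\tfrac12[u^{j+1}v^{j+1}]\,Q\ ,\qquad w=8b+\sum_{i\ge0}(-2)^i\,[u^{j+2+i}v^{j}]\,Q\ .$$
These are \eqref{b} and \eqref{w}.
\end{proof}

\section{The product of Thetanullwerte and the Klein formula for $g\ge4$}

The divisor $D_{g,j}$ is characterized by its type, so it is defined over $\QQ$. By (F1) and (F2) there is a primitive integral form $P_{g,j}$ with divisor $D_{g,j}$, and it is unique up to sign.

\begin{theorem}\label{main}
For every $g\ge4$, and for one of the two choices of the square root,
$$\Delta_g=2^{-2^{g-2}(2^g-1)}\,\chi^{1/2}\prod_{j=1}^{\lfloor (g-3)/2\rfloor}P_{g,j}^{\,4^j}\ .$$
The divisors on $\M_g$ of $\chi^{1/2}$ and of the $P_{g,j}$, $j\ge1$, are reduced, irreducible and distinct. The form $P_{g,j}$ has weight $w_{g,j}$ and vanishes to order exactly $b_{g,j}$ along $\delta_0$.
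\end{theorem}

\begin{proof}
By Proposition \ref{mult} and Theorem \ref{irred}, we have $\Delta_g=c\prod_{j\ge0}P_{g,j}^{4^j}$ with $c\in\QQ^*$. The weights and the orders along $\delta_0$ are given by Theorem \ref{class}. The form $\chi^{1/2}$ vanishes on $D_{g,0}$ and has weight $w_{g,0}$, so it is a constant multiple of $P_{g,0}$. By (F3),
$$P_{g,0}=\pm2^{-2^{g-2}(2^g-1)}\chi^{1/2}\ .$$
A product of primitive forms is primitive, by (F2). To obtain $c=\pm1$ it is thus enough to show that $\Delta_g$ is primitive.

The hypersurface $\Res=0$ is flat over $\ZZ$, so it is the closure of its generic fibre. The matrices annihilating a nonzero quadratic expression in three linear forms make up a closed set over $\ZZ$, which therefore contains this hypersurface. Suppose that $\Delta_g$ vanishes modulo a prime $\ell$. Then every smooth curve of genus $g$ in characteristic $\ell$ has a quadratic relation among three differentials. The corresponding conic is integral, hence smooth, and we get a triple $(\eta,x\eta,x^2\eta)$. The tensor $1\otimes x\eta-x\otimes\eta$ is a nonzero element in the kernel of the Petri map of $\OO(A)$. This contradicts the Gieseker--Petri theorem, by which all Petri maps of a general curve are injective, in every characteristic \cite{Gi,JP}.
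\end{proof}

\begin{remark}
By Lemma \ref{residues}(i), the resultant does not vanish on the general nodal curve. So the divisor of Farkas and Rim\'anyi \cite{FR} is $\sum_j4^j\,\overline D_{g,j}$ on all of $\Mt_g$. (They index its parts by $k=g-1-j$.) We have not computed the coefficients of the boundary divisors of reducible curves. For $g=5,6,7,8$, comparing weights in Theorem \ref{main} gives the checks
\begin{gather*}
164=132+4\cdot8\ ,\qquad896=520+4\cdot94\ ,\\
5280=2064+4\cdot744+16\cdot15\ ,\qquad32736=8224+4\cdot4936+16\cdot298\ .
\end{gather*}
Comparing orders along $\delta_0$ gives $d_g=\sum_j4^jb_{g,j}$, which is Touchard's identity for the Catalan numbers.
\end{remark}

\begin{remark}
For $g\ge5$ extra factors cannot be avoided by choosing another invariant. A polynomial $\mathrm{SL}_g$-invariant of degree $n$ in the $[i_1,\ldots,i_{K_2}|\tau]$ has weight $n(7+6/g)$, and by (F2) it vanishes to order at least $n$ along $\delta_0$. But $w_{g,0}/b_{g,0}=8+2^{3-g}$ exceeds $7+6/g$ when $g\ge5$. So no positive power of $\chi^{1/2}$ is such an invariant.
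\end{remark}

We finally extend the relation with the Schottky--Igusa form. For quadrics $Q_1,\ldots,Q_{K_2}$, let $\Ch(Q_1,\ldots,Q_{K_2})$ be the value of the Chow form of $X$ on $Q_1\wedge\cdots\wedge Q_{K_2}$. For a Siegel modular form $f$, we regard
$$df=\sum_{a\le b}\frac{\partial f}{\partial Z_{ab}}\Big|_{Z=\tau}\nu_a\nu_b$$
as an element of $\Sym^2H^0(K_C)$.

\begin{theorem}
Let $f_1,\ldots,f_{K_2}$ be Siegel modular forms of degree $g\ge4$ and weights $k_1,\ldots,k_{K_2}$ which vanish on the Jacobian locus. There is a Teichm\"uller modular form $\phi$, possibly zero, of weight $\sum k_a+g-12$, such that
$$\Ch(df_1,\ldots,df_{K_2})=\chi^{1/2}\,\phi^{\,d_g}\prod_{j\ge1}P_{g,j}^{\,4^j}\ .$$
In particular, the left hand side is $\chi^{1/2}$ times a fourth power.
\end{theorem}

\begin{proof}
We argue as in \cite[Lemma 3.2]{MV}. On the Jacobian locus $df_a$ is a section of $\lambda^{k_a}\otimes\Sym^2H^0(K_C)$, and it lies in $\ker\mm$ by Rauch's formula. Away from the hyperelliptic locus, the form $[i_1,\ldots,i_{K_2}|\tau]$ generates the line bundle $\lambda^{12-g}\otimes\det\ker\mm$. Hence $df_1\wedge\cdots\wedge df_{K_2}$ is its product with a form $\phi$ of the stated weight. This form extends to $\M_g$, because the hyperelliptic locus has codimension at least two. Now apply Theorem \ref{main} and absorb the constant into $\phi$. The last assertion holds because $4$ divides $d_g$.
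\end{proof}

For $g=4$ and $f_1$ the Schottky--Igusa form, $\phi$ has weight zero and the product is empty. This is the formula $\det S_4=d\,\chi_{68}^{1/2}$ of \cite{MV}.

\end{document}
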